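# Cameron–Liebler sets of generators in polar spaces: classification in large rank and a construction for all types

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every $q$, all degree one Cameron–Liebler sets of generators in classical polar spaces of sufficiently large rank over $\mathbb F_q$ are trivial. This settles the generator case of a conjecture of Filmus and Ihringer. In every rank at least 3, all such sets of density at most $q^{-3}$ are trivial. We also extend the construction of De Boeck, D'haeseleer and Rodgers to all types of polar spaces, obtaining non-trivial examples in $W(5,q)$ and $Q^-(7,q)$ for all odd $q$.

## 1. Introduction

Let $\mathcal P$ be a finite classical polar space of rank $d$ in a vector space $V$ over $\mathbb F_q$. Its parameter $e$ equals $0,\frac12,1,1,\frac32,2$ for
$$Q^+(2d-1,q),\quad H(2d-1,q),\quad W(2d-1,q),\quad Q(2d,q),\quad H(2d,q),\quad Q^-(2d+1,q),$$
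respectively. For even $q$ we always replace $W(2d-1,q)$ by the isomorphic quadric $Q(2d,q)$. Dimensions are vector space dimensions. *Singular* means totally singular or totally isotropic, and points, lines and planes are always singular. Put
$$s=q^e,\qquad N_j=sq^{j-1}+1,\qquad [j]=\frac{q^j-1}{q-1}.$$
There are $N_1\cdots N_d$ generators, and $N_1\cdots N_{d-i}$ of them contain a given singular $i$-space.

The *pencil* of a point $p$ is the set of generators containing $p$. Let $\chi_p$ be its indicator. A function on generators has *degree one* if it is a real linear combination of the $\chi_p$. Constants have degree one, since $\sum_p\chi_p=[d]$.

A *CL set* is a set $\mathcal L$ of generators whose indicator has degree one. These are the degree one Cameron–Liebler sets of [4, 5]. The *density* $\mu$ of $\mathcal L$ is the proportion of generators it contains, and its *parameter* is $x=N_d\mu$.

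For a hyperplane $Z$ of $V$, let $\mathcal B(Z)$ be the set of generators inside $Z$. We call $\mathcal B(Z)$ *basic* if it is non-empty. It is then a pencil (if $Z$ is tangent) or the set of generators of an embedded polar space of rank $d$ and parameter $e-1$. Basic sets are CL sets, because $\sum_{p\subset Z}\chi_p=[d-1]+q^{d-1}\mathbf 1_{\mathcal B(Z)}$. A CL set is *trivial* if it or its complement is a disjoint union of basic sets.

A set $\mathcal M$ of singular $(d-1)$-spaces is a *regular $(m,d-1)$-ovoid of type 1* if

- every generator contains exactly $m$ members of $\mathcal M$, and
- there are real weights $a_p$ with $\mathbf 1_{\mathcal M}(S)=\sum_{p\subset S}a_p$ for all singular $(d-1)$-spaces $S$.

This restates the eigenspace definition of [5, §5]. For $d=2$ these are the ordinary $m$-ovoids. If a hyperplane contains no generator, its singular $(d-1)$-spaces form an example with $m=1$. We call it a *sectional ovoid*.

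### Previous results

**Constructions.** De Boeck, D'haeseleer and Rodgers [5, Theorem 6.2] start from a regular $(m,d-1)$-ovoid of type 1 in a quadric or Hermitian space with parameter $e+1$. They build a CL set with parameter $mq^{e+1}(q-1)$ in a space of rank $d+2\ge4$ with parameter $e\le1$. This gives non-trivial examples in $Q^+(7,q)$, $Q(8,q)$ and $Q^+(9,q)$ for suitable $q$, and they give a separate family in $Q^+(5,q)$. Further examples were found in $Q^+(9,3^h)$ by Ihringer and Rodgers [11], and in $Q^+(5,q)$ by D'haeseleer, Mannaert and Storme [7].

**Classification.** CL sets with $x\le q^{e-1}+1$ are disjoint unions of basic sets [4, 6]. This bound does not grow with the rank. In $W(5,q)$ and $Q(6,q)$ the conclusion is known up to about $(2q^2)^{1/3}$ [4], and small parameters in $Q^+(5,q)$ are treated in [7]. Regular ovoids of type 1 are classified for $m=1$, $d\ge3$ and $e\le1$ in [5, §5.2].

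Filmus and Ihringer [8, Conjecture 5.1] conjectured that Boolean degree one functions on polar spaces of large rank are built from points and hyperplanes. The generator case is recorded as open in [7]. The analogue for Grassmann graphs was proved by Ihringer [10]; see [13] for recent work on those graphs.

### New results

**Theorem 1.** For every prime power $q$ there is $d_0(q)$ such that every CL set in a classical polar space of rank $d\ge d_0(q)$ over $\mathbb F_q$ is trivial.

We do not compute $d_0(q)$. The next result is explicit. Put
$$\rho=\frac1{q^2+1}\ \text{ for quadrics},\qquad \rho=\frac1{q^3}\ \text{ otherwise}.$$

**Theorem 2.** In rank $d\ge3$, every CL set with parameter $x\le\rho\,(q^{d+e-1}+1)$ is a disjoint union of basic sets.

For instance, this covers $x\le q-1$ in $Q(6,q)$ and $Q^+(7,q)$, and $x\le q^2-1$ in $Q^+(9,q)$. For suitable $q$, the last two spaces have non-trivial examples with $x=q(q-1)$ and $x=q(q^2-1)$, respectively [5, 11].

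**Theorem 3.** Let $\mathcal P'$ be a classical polar space of any type, with rank $d\ge2$ and parameter $e$, in a vector space $U$. Let $\mathcal P$ be the space of the same type and rank $d+1$ in $U\perp\mathbb H$, where $\mathbb H$ is spanned by a hyperbolic pair. For a regular $(m,d-1)$-ovoid $\mathcal M$ of type 1 in $\mathcal P'$, let $\mathcal L(\mathcal M)$ consist of the generators $\pi$ of $\mathcal P$ with $\pi\cap U\in\mathcal M$.

1. $\mathcal L(\mathcal M)$ is a CL set with parameter $mq^e(q-1)$.
2. If $\mathcal L(\mathcal M)$ contains a basic set, then $\mathcal M$ contains a sectional ovoid.
3. For every odd $q$, the construction gives non-trivial CL sets in $W(5,q)$ and $Q^-(7,q)$, with parameters $q(q^2-1)/2$ and $q^2(q^2-1)/2$.

Theorem 3 implies [5, Theorem 6.2], as explained in Section 5. To my knowledge, part 3 gives the first non-trivial examples of rank at least 3 in elliptic quadrics and in symplectic spaces of odd order.

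**Corollary 4.** Let $\mathcal M$ be a regular $(m,d-1)$-ovoid of type 1 in any classical polar space of rank $d\ge2$. Suppose that $m\le q^{d-4}$, or that $d\ge d_0(q)$ and $m\le[d]/2$. Then $\mathcal M$ is a disjoint union of $m$ sectional ovoids.

Complementation replaces $m$ by $[d]-m$, so this classifies these ovoids in large rank.

Theorem 2 rests on a third moment identity. The principle that a sparse set of low degree must concentrate on a small restriction is familiar from Khot, Minzer and Safra [12]. Theorem 1 follows by a density decrement argument, whose use of vector space Ramsey theory is inspired by [10].

## 2. Preliminaries

Both kinds of basic set have the following property.

> **(H)** If $\mathcal B(Z)$ is basic, every singular subspace of $Z$ lies in a member of $\mathcal B(Z)$.

Let $S$ be a singular subspace of dimension less than $d$. The generators through $S$ are the generators of the residue $S^\perp/S$. On them $\chi_p$ restricts to $0$, $1$ or $\chi_{(S+p)/S}$. Hence a CL set $\mathcal L$ induces a CL set in the residue. We write $\mu(S)$ and $x(S)$ for its density and parameter.

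Two generators are *adjacent*, written $\pi\sim\pi'$, if they meet in dimension $d-1$. Expectations are uniform.

**Lemma 5.** Let $\mathcal L$ be a CL set, $\pi\notin\mathcal L$ a generator, and $S\subsetneq\pi$ a subspace. Then $x(S)$ is the number of members of $\mathcal L$ that contain $S$ and are adjacent to $\pi$. In particular, for $d\ge 2$, either $\mathcal L$ contains the pencil of a given point $p$, or $x(p)\le x$.

*Proof.* A point outside $\pi$ lies in exactly one neighbour of $\pi$, and a point of $\pi$ lies in $s[d-1]$ neighbours. By linearity, every $F$ of degree one satisfies
$$\sum_{\pi'\sim\pi}F(\pi')=N_d\,\mathbb EF+(s[d-1]-1)F(\pi).$$
This proves the case $S=0$. For general $S$, apply that case in the residue. For the last claim, choose $\pi\notin\mathcal L$ through $p$ and compare $S=p$ with $S=0$. ∎

The spaces $Q(2d,q)$, $H(2d,q)$ and $Q^-(2d+1,q)$ are hyperplane sections of $Q^+(2d+1,q)$, $H(2d+1,q)$ and $Q(2d+2,q)$, respectively. In each case a generator $\pi$ of the larger space meets the hyperplane $V$ in a generator of the smaller space. The *lift* of $\mathcal L$ is $\widetilde{\mathcal L}=\{\pi:\pi\cap V\in\mathcal L\}$.

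**Lemma 6.** The lift of a CL set is a CL set with the same density and parameter. If $\widetilde{\mathcal L}$ contains a basic set, so does $\mathcal L$.

*Proof.* Pencils lift to pencils, so degree one is preserved. The fibres of $\pi\mapsto\pi\cap V$ have equal size, and $d+e$ is unchanged. This gives the first claim.

Suppose $\mathcal B(Z)\subseteq\widetilde{\mathcal L}$ is basic. Then $Z\ne V$, and the hyperplane $Z\cap V$ of $V$ contains a generator of the smaller space. By (H), every such generator equals $\pi\cap V$ for some $\pi\in\mathcal B(Z)$. Thus $\mathcal B(Z\cap V)\subseteq\mathcal L$. ∎

After at most two lifts we reach a *split* space, meaning $Q^+(2d-1,q)$, $H(2d-1,q)$, or $W(2d-1,q)$ with $q$ odd. Lifting does not change $\rho$. For split spaces we take $V=\mathbb F_q^d\oplus\mathbb F_q^d$ and
$$B\big((a,b),(a',b')\big)=a\,\overline{b'}^{\,T}+\varepsilon\, b\,\overline{a'}^{\,T}.$$
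Here $\varepsilon=-1$ in the symplectic case and $\varepsilon=1$ otherwise. The bar is $c\mapsto c^{\sqrt q}$ in the Hermitian case and the identity otherwise. In the hyperbolic case the quadratic form is $ab^T$.

Every generator of a split space satisfies $\pi^\perp=\pi$. We write $\psi$ for the canonical additive character of $\mathbb F_q$, so that $\psi(\bar c)=\psi(c)$.

## 3. Sparse sets: proof of Theorem 2

Let $\mathcal L$ be a CL set of density $0<\mu\le\frac12$ in a split space of rank $d\ge3$. Put
$$g=\mathbf 1_{\mathcal L}-\mu,\qquad w_p=\mu(p)-\mu,\qquad W_i=\sum_p w_p^i.$$

Define a function on $V$ by $w=N_d\,\mathbb E_\pi[g(\pi)\mathbf 1_\pi]$. Then $w(v)=w_{\langle v\rangle}$ for non-zero singular $v$, and $w$ vanishes on all other vectors, including $0$.

For every vector $z$ and subspace $S$,
$$\sum_{u\in V}w(u)\psi(B(z,u))=q^dw(z),\qquad \sum_{v\in S^\perp}w(v)=q^{d-\dim S}\sum_{v\in S}w(v).\tag{1}$$
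Indeed, both identities hold for each $\mathbf 1_\pi$, because $\pi^\perp=\pi$.

### 3.1. Triples on a line

Let $C$ be the sum of $w_pw_rw_t$ over ordered triples of distinct points on a common line.

**Lemma 7.** We have $C=(q^d/s-q+2)W_3+\Delta$, where
$$|\Delta|\le(1-1/s)\,q^{d/2}(q-1)^{1/2}\,W_2^{3/2}.$$

*Proof.* For $c\in\mathbb F_q$ put
$$\Gamma_c=\sum_{u,v\in V}w(u)w(v)w(u+v)\,\psi(cB(u,v)).$$
Averaging over $c$ restricts the sum to orthogonal pairs. Separating independent from dependent pairs gives
$$\frac1q\sum_c\Gamma_c=(q-1)\big(C+(q-2)W_3\big).\tag{2}$$

*Case $c=\varepsilon\bar c$.* There are $q/s$ such values. For them, $\psi(cB(u,v))=1$ whenever $u$, $v$ and $u+v$ are singular:

- in the hyperbolic case, $B(u,v)=0$;
- in the symplectic case, $c=0$;
- in the Hermitian case, $cB(u,v)$ has trace zero over $\mathbb F_{\sqrt q}$.

So $\Gamma_c=\Gamma_0$. Expanding $w(u+v)$ by the first identity in (1) and summing over $u$ and $v$ gives
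$$\Gamma_0=q^d\sum_z w(z)^3=q^d(q-1)W_3.$$

*Case $c\ne\varepsilon\bar c$.* We show that $|\Gamma_c|\le q^{d/2}\|w\|_2^3$, by the usual argument for Heisenberg groups. Put $\beta(u,v)=\psi(cB(u,v))$. Define unitary operators on $\mathbb C^V$, with standard basis $(\mathbf e_v)$, by
$$L_u\mathbf e_v=\beta(u,v)\mathbf e_{u+v},\qquad R_y\mathbf e_v=\beta(v,y)\mathbf e_{v+y}.$$
Let $K=\sum_uw(u)L_u$. Then $\Gamma_c=w^TKw$ and $\operatorname{tr}K^*K=q^{2d}\|w\|_2^2$. Each $R_y$ commutes with each $L_u$, so it preserves the top eigenspace $E$ of $K^*K$.

We have $R_yR_{y'}=\beta(y',y)R_{y+y'}$, and the pairing
$$\beta(y,y')/\beta(y',y)=\psi\big((c-\varepsilon\bar c)B(y,y')\big)$$
is non-degenerate. So for $y\neq0$, the operator $R_y|_E$ is conjugate to $\zeta R_y|_E$ for some $\zeta\ne1$, and hence has trace zero. The $q^{2d}$ operators $R_y|_E$ are therefore pairwise orthogonal in the trace inner product. This forces $\dim E\ge q^d$.

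It follows that $q^d\|K\|_{\rm op}^2\le q^{2d}\|w\|_2^2$, which gives the bound on $\Gamma_c$.

Now substitute both cases in (2), using $\|w\|_2^2=(q-1)W_2$. ∎

### 3.2. The third moment

**Proposition 8.**
$$\max_pw_p\ \ge\ \frac{s}{q+s}\Big(1-2\mu-(1-1/s)\,q^{3/2}\sqrt\mu\Big).$$

*Proof.* Put
$$\kappa_j=1+\frac{q^{j-1}-1}{N_{j-1}}=\frac{q^{j-2}(q+s)}{N_{j-1}}.$$
For a generator $\pi$, sum over $p\subset\pi$ the average of $\chi_r$ on the pencil of $p$. The result is $1+([d]-1)/N_{d-1}$ if $r\subset\pi$, and $[d-1]/N_{d-1}$ otherwise. These values differ by $\kappa_d$. Since $g$ has degree one and mean zero, linearity gives
$$\sum_pw_p\chi_p=\kappa_d\,g.\tag{3}$$
Multiplying by $g$ and averaging, we obtain
$$0<W_2=N_d\kappa_d\,\mu(1-\mu)\le q^{d-1}(q+s)\mu.\tag{4}$$

Let $Y$ be the sum of $w_p^2w_r$ over ordered pairs of distinct collinear points. Let $P$ be the sum of $w_pw_rw_t$ over ordered triples spanning a plane. The second identity in (1), for $S=p$ and for $S=p+r$, gives
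$$Y=(q^{d-1}-1)W_3,\qquad P=(q^{d-2}-1)(2Y+C).$$
Now cube (3) and average:
$$
\begin{aligned}
N_dN_{d-1}\kappa_d^3\,\mathbb Eg^3
&=N_{d-1}W_3+3Y+C+P/N_{d-2}\\
&=N_{d-1}W_3+Y+\kappa_{d-1}(2Y+C)\\
&=\kappa_{d-1}\big((sq^{d-2}+q)W_3+2Y+C\big)\\
&=\kappa_{d-1}\Big(\frac{q^{d-2}(q+s)^2}{s}\,W_3+\Delta\Big).
\end{aligned}
$$
The last step uses Lemma 7.

Since $\mathbb Eg^3=\mu(1-\mu)(1-2\mu)$, the left side equals $N_{d-1}\kappa_d^2(1-2\mu)W_2$. Therefore
$$\frac{q+s}{s}\cdot\frac{W_3}{W_2}=\frac{qN_{d-2}}{N_{d-1}}(1-2\mu)-\frac{\Delta}{q^{d-2}(q+s)W_2}.$$
Here $qN_{d-2}\ge N_{d-1}$. By Lemma 7 and (4), the last term has absolute value at most $(1-1/s)q^{3/2}\sqrt\mu$. Finally, $\max_pw_p\ge W_3/W_2$. ∎

**Proof of Theorem 2.** It suffices to show that a CL set with $0<\mu\le\rho$ contains a basic set, since we can remove that set and repeat. By Lemma 6 we may assume that the space is split.

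Suppose that $\mathcal L$ contains no pencil. Lemma 5 gives $\mu(p)\le\mu N_d/N_{d-1}<q\mu$, so $w_p<(q-1)\mu$ for every $p$. By Proposition 8,
$$\frac{(q-1)(q+s)+2s}{s}\,\mu+\Big(1-\frac1s\Big)q^{3/2}\sqrt\mu>1.\tag{5}$$

If $s=1$, this says $(q^2+1)\mu>1$, a contradiction. Otherwise $\mu\le q^{-3}$. Since $s\le q$, we have $(q-1)(q+s)+2s\le2q^2\le q^3$. So the left side of (5) is at most $1/s+(1-1/s)=1$, again a contradiction. ∎

In split spaces, the proof gives a disjoint union of pencils.

## 4. Large rank: proof of Theorem 1

Fix $q$ and one of the three split types. We use the following theorem of Graham, Leeb and Rothschild [9].

> Given $q,i,k,c$, there is $R$ such that every $c$-colouring of the $i$-subspaces of $\mathbb F_q^R$ is constant on the $i$-subspaces of some $k$-subspace.

We also need a weak form of a bound of Blokhuis and Moorhouse [1].

**Lemma 9.** In a split space of rank $d$, a set of pairwise non-collinear points has size at most $r_d:=(2d)^{q-1}+1$.

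*Proof.* Choose representatives $u_1,\dots,u_n$. The matrix $(B(u_i,u_j))$ has rank at most $2d$, so its entrywise $(q-1)$th power has rank at most $(2d)^{q-1}$. That power is $J-I$, which has rank at least $n-1$. ∎

**Lemma 10.** Let $\pi,\sigma$ be disjoint generators of a split space of rank $k\ge4$. For $T\le\sigma$ put $\pi_T=T+(\pi\cap T^\perp)$. If $F$ has degree one and $F(\pi)=0$, then
$$q^{k-2}F(\sigma)=\sum_{\dim T=2}F(\pi_T)-[k-2]\sum_{\dim T=1}F(\pi_T).$$

*Proof.* First take $F=\chi_p$, where $p=\langle a+b\rangle$ with $0\ne a\in\sigma$ and $b\in\pi$. Then $p\subset\pi_T$ exactly when $a\in T\subseteq b^\perp$. If $b=0$, the two sums are $[k-1]$ and $1$. If $b\ne0$, they are $[k-2]$ and $1$, or both zero. The identity holds in each case.

For $F=\chi_p$ with $p\subset\pi$, the difference of the two sides is a constant independent of $p$. So for any $F$ of degree one, the difference is that constant times $F(\pi)$. ∎

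### 4.1. Large empty residues

Let $\mathcal L$ be a CL set with indicator $f$, and let $\pi\notin\mathcal L$ be a generator. The form $B$ puts $X=V/\pi$ in duality with $\pi$. For $T\le X$, let $S_T\le\pi$ be its annihilator. The residue of $S_T$ has rank $\dim T$, and $S_T^\perp/\pi=T$.

Put $h(0)=0$. For $0\ne t\in X$, let $h(t)$ be the number of members of $\mathcal L$ containing $S_{\langle t\rangle}$. Then $0\le h\le s$, and Lemma 5 gives
$$\sum_{t\in T}h(t)=(q-1)\,x(S_T)\qquad(T\neq0).\tag{6}$$
Call $T$ *null* if $h$ vanishes on $T$.

**Lemma 11.** For every $k\ge4$ there is $R=R(q,k)$ such that every $R$-subspace of $X$ contains a null $k$-subspace.

*Proof.* Passing to a residue, assume $d=R$. Choose coordinates with $\pi=0\oplus\mathbb F_q^R$, and identify $X$ with the first summand.

Call a matrix $M$ *admissible* if $\overline M^T=-\varepsilon M$ and, in the hyperbolic case, its diagonal is zero. There are exactly $s$ admissible scalars. A sesquilinear form is admissible if its Gram matrix is. The generators are precisely the spaces
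$$\pi(T,M)=\{(a,b):a\in T,\ b\,\bar c^{\,T}=M(a,c)\text{ for all }c\in T\},$$
where $T\le X$ and $M$ is an admissible form on $T$. Moreover $\pi(T,M)\cap\pi=S_T$.

Represent forms on $T$ by their Gram matrices in the reduced row echelon basis of $T$. For $i=1,2$, colour each $i$-subspace $T$ by the function $M\mapsto f(\pi(T,M))$ on admissible $i\times i$ matrices. The number of colours is bounded in terms of $q$. For large $R$, two applications of the Graham–Leeb–Rothschild theorem give a $k$-subspace $A$ on which the two colourings are constant. Call their values $\phi_1$ and $\phi_2$.

Identify $A$ with $\mathbb F_q^k$ through its reduced echelon basis. This respects reduced echelon bases of subspaces, because a product of reduced echelon matrices of full row rank is again reduced echelon.

For every admissible form $M$ on $A$, Lemma 10 in the residue of $S_A$, with $\sigma=\pi(A,M)$, gives
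$$\sum_{T\le A,\ \dim T=2}\phi_2(M|_T)-[k-2]\sum_{T\le A,\ \dim T=1}\phi_1(M|_T)\ \in\ \{0,q^{k-2}\}.\tag{7}$$
We apply this to three choices of $M$.

*(i) $M=0$.* The expression in (7) is
$$\frac{[k][k-1]}{q+1}\,\phi_2(0)-[k][k-2]\,\phi_1(0).$$
Since $k\ge4$, it is negative if $\phi_1(0)=1$. So $\phi_1(0)=0$. Then $\phi_2(0)=0$ too, as otherwise the expression exceeds $q^{k-2}$.

*(ii) $M=\operatorname{diag}(\lambda,0,\dots,0)$, with $\lambda$ admissible.* The first coordinate is not identically zero on $q^{k-1}$ of the 1-subspaces and on $q^{k-2}[k-1]$ of the 2-subspaces. Hence
$$[k-1]\,\phi_2(\operatorname{diag}(\lambda,0))-q[k-2]\,\phi_1(\lambda)\in\{0,1\}.$$
This forces $\phi_2(\operatorname{diag}(\lambda,0))=\phi_1(\lambda)$.

*(iii) $M=G\oplus0$, where $G=\begin{pmatrix}0&1\\-\varepsilon&0\end{pmatrix}$.* Let $n$ be the number of admissible $\lambda$ with $\phi_1(\lambda)=1$. By (i), $n<s$.

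Let $\Sigma=\sum_t\phi_1(G(t,t))$, where $t$ runs over $(0,1)$ and all $(1,c)$. The corresponding values of $G(t,t)$ are $0$ and $\bar c-\varepsilon c$. The latter takes each admissible value $q/s$ times. Thus $\Sigma=nq/s<q$.

Sort the subspaces of $A$ by their projection to the first two coordinates.

- Each $\langle t\rangle$ is the image of $q^{k-2}$ subspaces of dimension 1, with Gram matrix $G(t,t)$.
- Each $\langle t\rangle$ is the image of $q^{k-3}[k-2]$ subspaces of dimension 2, with Gram matrix $\operatorname{diag}(G(t,t),0)$.
- There are $q^{2k-4}$ subspaces of dimension 2 that project onto $\mathbb F_q^2$, with Gram matrix $G$.

Subspaces with zero projection contribute nothing, by (i). Using (ii), the expression in (7) equals
$$q^{2k-4}\phi_2(G)-q^{k-3}(q^{k-2}-1)\Sigma.$$
It is divisible by $q^{k-2}$, so $q$ divides $\Sigma$. Hence $\Sigma=0$ and $n=0$. Thus $\phi_1\equiv0$, which says that $A$ is null. ∎

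### 4.2. The density decrement

Let $\mathcal D$ be the set of limits of densities of CL sets, along sequences of spaces of our fixed type whose ranks tend to infinity.

**Proposition 12.** If $\alpha\in\mathcal D$ and $\alpha<1$, then $(1-1/q)\alpha\in\mathcal D$.

*Proof.* Fix $k\ge4$ and let $R=R(q,k)$. Let $1/\gamma$ be the number of $k$-subspaces of $\mathbb F_q^R$, and choose $\delta>0$ with $q^{2k+1}\delta^2<\gamma$. Consider CL sets $\mathcal L$ with rank $d\to\infty$ and density $\mu\to\alpha$.

*Step 1: Fourier coefficients.* For $\pi\notin\mathcal L$ and $u\in\pi$, put
$$\hat h(u)=\mathbb E_{t\in X}\,h(t)\psi(B(t,u)).$$
Since $h$ is invariant under non-zero scalars, $\hat h(u)$ is real and depends only on $\langle u\rangle$. The average of $h$ on $T$ equals $\sum_{u\in S_T}\hat h(u)$. Applying (6) with $S_T=0$ and with $S_T=p=\langle u\rangle$ gives
$$\hat h(0)=\frac{(q-1)x}{q^d},\qquad \hat h(u)=\eta(p):=\frac{q\,x(p)-x}{q^d}.$$
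The number $\eta(p)$ is defined for every point and does not depend on $\pi$. Parseval's identity gives
$$(q-1)\sum_{p\subset\pi}\eta(p)^2\le s^2\qquad(\pi\notin\mathcal L).\tag{8}$$

*Step 2: choosing $\pi$.* Call $p$ *heavy* if $|\eta(p)|\ge\delta$. Replacing $\mathcal L$ by its complement replaces $\eta$ by $(q-1)q^{-d}-\eta$. Apply (8) to both $\mathcal L$ and its complement. For large $d$ it follows that every generator contains at most $\ell=\lfloor4s^2/\delta^2\rfloor$ heavy points.

Pairwise collinear points lie in a common generator. So the collinearity graph on the heavy points has no clique of size $\ell+1$. By Lemma 9 it has no independent set of size $r_d+1$. The Erdős–Szekeres bound on Ramsey numbers shows that there are fewer than $\binom{\ell+r_d}{\ell}$ heavy points.

This bound is polynomial in $d$, whereas a random generator contains a given point with probability $1/N_d$. So the proportion of generators containing a heavy point tends to zero. Since $\alpha<1$, for large $d$ we can fix a generator $\pi\notin\mathcal L$ with no heavy point.

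*Step 3: choosing a null subspace.* Let $T$ be a uniformly random $k$-subspace of $X$. We may sample it inside a random $R$-subspace, so by Lemma 11 it is null with probability at least $\gamma$. By Parseval,
$$D(T):=\mathbb E_{b\in X}\Big(\mathbb E_{t\in T}h(b+t)-\hat h(0)\Big)^2=(q-1)\sum_{p\subset S_T}\eta(p)^2.$$
For distinct points $p,p'$ of $\pi$,
$$\Pr(p'\subset S_T\mid p\subset S_T)=\frac{q^{d-k-1}-1}{q^{d-1}-1}\le\frac{q^{d-k}-1}{q^d-1}=\Pr(p'\subset S_T)\le q^{-k}.$$
Thus these events have non-positive covariances, and (8) gives
$$\mathbb ED\le s^2q^{-k},\qquad \operatorname{Var}D\le(q-1)^2\sum_{p\subset\pi}\eta(p)^4\le q\,\delta^2s^2.$$
By Chebyshev's inequality, $\Pr(D>2s^2q^{-k})\le q^{2k+1}\delta^2<\gamma$. Hence some null $T$ has $D(T)\le2s^2q^{-k}$.

*Step 4: the new CL set.* At least half of $X$ lies outside $T$. So there is $b\notin T$ with
$$\mathbb E_{t\in T}h(b+t)=\hat h(0)+\theta,\qquad|\theta|\le2sq^{-k/2}.$$
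Put $T'=T+\langle b\rangle$. Since $T$ is null, (6) gives $x(S_{T'})=\sum_{t\in T}h(b+t)$. The residue of $S_{T'}$ therefore carries a CL set of rank $k+1$ and density
$$\frac{q^k}{sq^k+1}\big(\hat h(0)+\theta\big).$$
As $d\to\infty$, we have $\hat h(0)\to s(1-1/q)\alpha$. Taking $d$ large enough, this density is $(1-1/q)\alpha+O(q^{-k/2})$, with an absolute implied constant. Now let $k\to\infty$. ∎

**Proof of Theorem 1.** By Section 3, a CL set of density at most $\rho$ in a split space of rank $d\ge3$ is a disjoint union of pencils. Their vertices are pairwise non-collinear. By Lemma 9 the density is at most $r_d/N_d$, which tends to zero. So $\mathcal D\cap(0,\rho)=\emptyset$.

If $\mathcal D$ contained some $\alpha\in(0,1)$, repeated use of Proposition 12 would give an element of $\mathcal D\cap(0,\rho)$. Hence $\mathcal D\subseteq\{0,1\}$. By compactness, densities in $[\rho,1-\rho]$ occur in only finitely many ranks.

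This holds for each split type, and by Lemma 6 for all types. So there is $d_0(q)\ge3$ such that
$$\mu<\rho\quad\text{or}\quad\mu>1-\rho\qquad\text{for every CL set of rank }d\ge d_0(q).\tag{9}$$
Apply Theorem 2 to the set or to its complement. ∎

## 5. The construction

**Proof of Theorem 3.**

*Part 1.* A generator of $\mathcal P$ meets $U$ in dimension $d-1$ or $d$. Let $\mathcal E$ be the set of those meeting it in dimension $d$.

Let $a_p$ be the weights of $\mathcal M$. Summing $\mathbf 1_{\mathcal M}$ over the hyperplanes of a generator of $\mathcal P'$ shows that this generator has total weight $m/[d-1]$. Therefore, as functions on the generators of $\mathcal P$,
$$\sum_{p\subset U}\chi_p=[d-1]+q^{d-1}\mathbf 1_{\mathcal E},\qquad \sum_{p\subset U}a_p\chi_p=\mathbf 1_{\mathcal L(\mathcal M)}+\frac{m}{[d-1]}\mathbf 1_{\mathcal E}.$$
So $\mathcal E$ and $\mathcal L(\mathcal M)$ are CL sets.

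Each $S\in\mathcal M$ lies in $(s+1)(sq+1)$ generators of $\mathcal P$, of which $(s+1)^2$ belong to $\mathcal E$. Double counting gives $(s+1)|\mathcal M|=mN_1\cdots N_d$. Thus $|\mathcal L(\mathcal M)|=ms(q-1)N_1\cdots N_d$, and the parameter is $ms(q-1)$.

*Part 2.* Let $\mathcal B(Z)\subseteq\mathcal L(\mathcal M)$ be basic. By (H), $Z\cap U$ contains no singular $d$-space, and all its singular $(d-1)$-spaces belong to $\mathcal M$. They form a sectional ovoid.

*Part 3.* For odd $q$, both $W(3,q)$ and $Q^-(5,q)$ have a $\frac{q+1}2$-ovoid $\mathcal M$, by [2] and [3] respectively. Each line has at least two points in $\mathcal M$ and at least two outside it.

In these quadrangles every hyperplane is tangent or cuts out a $Q(4,q)$, so it contains a line. Hence there are no sectional ovoids. By part 2, the non-empty set $\mathcal L(\mathcal M)$ contains no basic set.

Suppose that its complement is partitioned into basic sets. Let $a\notin\mathcal M$ be a point of $\mathcal P'$. Choose a generator $\pi$ with $\pi\cap U=a$, and let $\mathcal B(Z)$ be the part containing $\pi$.

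If a point $b\in\mathcal M$ in $Z$ were not collinear with $a$, the generator $b+(\pi\cap b^\perp)$ would lie in $Z$ and meet $U$ exactly in $b$. It would belong to both $\mathcal B(Z)$ and $\mathcal L(\mathcal M)$, which is impossible. So all points of $\mathcal M$ in $Z$ are collinear with $a$.

A line of $\mathcal P'$ not through $a$ has only one point collinear with $a$. Thus every line in $Z\cap U$ passes through $a$, which forces $Z\cap U=a^\perp\cap U$. Comparing dimensions,
$$Z=\pi+(a^\perp\cap U)=a^\perp.$$
So the pencil of every point of $\mathcal P'$ outside $\mathcal M$ is one of the parts. Two such points are collinear, and their pencils intersect. This is a contradiction. ∎

**Relation to [5].** In [5, Example 6.1], $U$ has codimension 3 in the ambient space, and $U^\perp$ contains a hyperbolic pair spanning a space $\mathbb H$. The set constructed there is exactly the lift of $\mathcal L(\mathcal M)$ from the hyperplane $U\perp\mathbb H$. Hence [5, Theorem 6.2] follows from Theorem 3 and Lemma 6.

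**Proof of Corollary 4.** We use induction on $m$, the case $m=0$ being clear. For $m>0$, the density of $\mathcal L(\mathcal M)$ is
$$\frac{ms(q-1)}{sq^d+1}<\frac{m(q-1)}{q^d}.$$
Under the first hypothesis this is less than $q^{-3}\le\rho$. Under the second it is less than $\frac12$, and hence less than $\rho$ by (9).

By Theorem 2, $\mathcal L(\mathcal M)$ contains a basic set. By Theorem 3, $\mathcal M$ contains a sectional ovoid. Removing it leaves a regular $(m-1,d-1)$-ovoid of type 1, to which the induction hypothesis applies. ∎
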